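\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\Z{{\mathbb Z}}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A short computation of the homology of dihedral quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 55N35; Secondary 18G15}
\keywords{dihedral quandle, rack homology, quandle homology, bar resolution}

\begin{abstract}
We give a short, self-contained proof that $H_3^R(R_k)=\Z\oplus\Z_k$ for
every odd $k$. For $k$ prime this was conjectured by Fenn, Rourke and
Sanderson and proved by Niebrzydowski and Przytycki. We show that, once $2$
is inverted, the rack complex is a tensor algebra plus a contractible summand.
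The torsion $\Z_k$ then comes from the identity $N^2=kN$ for the sum $N$ of
the elements of a cyclic group of order $k$. The same decomposition gives
the rack and quandle homology of $R_k$ in all degrees, including a short
proof of the delayed Fibonacci formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Definitions and earlier results}

Dihedral quandles go back to Takasaki's study of reflections \cite{Tak}, and
they are older than the general notion of a quandle \cite{Joy}. A \emph{rack}
is a set $X$ with an operation $*$ such that every map $x\mapsto x*y$ is a
bijection and $(x*y)*z=(x*z)*(y*z)$. It is a \emph{quandle} if, in addition,
$x*x=x$. The \emph{dihedral quandle} $R_k$ is the set $\Z_k=\Z/k\Z$ with
$x*y=2y-x$. Unless stated otherwise, $k\geq 3$ is odd, so that $y\mapsto x*y$
is a bijection as well.

The following homology theories were introduced in \cite{FRS} and
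\cite{CJKLS}.

\begin{definition}\label{def}\
\begin{enumerate}
\item[(i)] Let $C_n^R(X)$, $n\geq 0$, be the free abelian group on $X^n$,
and put
\begin{multline*}
\partial(x_1,\ldots,x_n)=\sum_{i=2}^n(-1)^i
\big((x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_n)\\
-(x_1*x_i,\ldots,x_{i-1}*x_i,x_{i+1},\ldots,x_n)\big).
\end{multline*}
The homology of this complex is the \emph{rack homology} $H_n^R(X)$.
\item[(ii)] For a quandle $X$, the tuples with two equal neighboring entries
span a subcomplex. The quotient by it is $C^Q_*(X)$, and its homology is the
\emph{quandle homology} $H_n^Q(X)$.
\end{enumerate}
\end{definition}

Our aim is a simple proof of the following theorem.

\begin{theorem}\label{main}
$H_3^R(R_k)\cong\Z\oplus\Z_k$ for every odd $k$.
\end{theorem}

For $k=p$ prime this is the conjecture of Fenn, Rourke and Sanderson
\cite[Conjecture 5.12]{Oht}. It has been proved in several ways.
\begin{enumerate}
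\item[(i)] The first proof is due to Niebrzydowski and Przytycki \cite{N-P}.
They bound the exponent of the torsion by means of homological operations.
The number of cyclic summands comes from Mochizuki's calculation of
$H^3_Q(R_p;\Z_p)$ with polynomial cochains \cite{Moc1,Moc2}. The proof also
uses the Betti numbers, the group $H_2^R(R_p)$, and the comparison of rack
and quandle homology from \cite{L-N}.
\item[(ii)] Clauwens \cite{Cla} and Nosaka \cite{Nos1} found the homology of
$R_p$ in all degrees. Clauwens uses a monoid structure on a covering of the
rack space, a Serre spectral sequence and the Bockstein operator. Nosaka
determines generating cocycles and proves an annihilation theorem.
\item[(iii)] Composite $k$ is covered by later work of Nosaka, who related
the third homology of Alexander quandles to group homology
\cite{Nos2,Nos4}, and computed $H_n^Q(R_k)$ for all $n$ from a localized
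loop space model \cite{Nos3}. A spectral sequence computation by Ishikawa
is also reported in \cite{Nos3}.
\end{enumerate}

Thus the groups computed here are known, and our contribution is the proof.
It starts from Definition \ref{def}, occupies Sections \ref{blocks} and
\ref{proof}, and quotes no result about racks or quandles. It needs only the
basic properties of $\Tor$ and the K\"unneth formula over a principal ideal
domain \cite[Chapter 3]{Wei}. There are no spaces, spectral sequences,
cocycles or comparisons with group homology. Sections \ref{rack} and
\ref{quandle} are not needed for Theorem \ref{main}. They show that the same
argument works in all degrees.

Two ingredients are borrowed, and we prove both. Lemma \ref{two} is known
from \cite{L-N,E-G}; in its proof the homotopy comes from \cite{L-N} and the
maps $f,g$ from \cite[Appendix 1]{N-P}. The difference coordinates of Lemma
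\ref{coord} are Mochizuki's \cite[Section 2.1]{Moc2}. He also discards an
acyclic summand, selected by the total degree of a polynomial. The step
which, to our knowledge, is new is Proposition \ref{cut}: we record the
parity of \emph{each} coordinate, and the complex falls apart into tensor
products. One may view it as an elementary chain-level counterpart of the
algebra structures on (co)homology found in \cite{Cla,Nos3}.

\section{Cutting the rack complex into blocks}\label{blocks}

In this section we reduce the rack complex to a much smaller complex $K$.
First we check that nothing is lost by inverting $2$.

\begin{lemma}\label{two}
$H_n^R(R_k)$ has no element of order $2$.
\end{lemma}

\begin{proof}
For $x\in R_k$ and a possibly empty tuple $w$, put
$$f(x,w)=w,\qquad g(w)=\sum_{y\in R_k}(y,w),\qquad
h(x,w)=\sum_{y\in R_k}(x,y,w).$$
A sum over all $y$ is unchanged when $y$ is replaced by $y*z$ or by $z*y$.
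Hence Definition \ref{def} gives
$$\partial f=-f\partial,\qquad \partial g=-g\partial,\qquad fg=k\,\Id,\qquad
\partial h+h\partial=k\,\Id-gf.$$
In the first two identities, the term $i=2$ of $f\partial$ and of
$\partial g$ vanishes and the other terms are shifted by one place. In the
last one, the term $i=2$ of $\partial h$ is $k\,\Id-gf$ and the other terms
add up to $-h\partial$. So $f_*\colon H^R_{n+1}(R_k)\to H^R_n(R_k)$ becomes
an isomorphism when $k$ is inverted. Since $H_0^R(R_k)=\Z$, we get
$H_n^R(R_k)\otimes\Z[\frac1k]\cong\Z[\frac1k]$ for all $n$. As $k$ is odd, an
element of order $2$ would survive in this torsion-free group.
\end{proof}

From now on $\Lambda=\Z[\frac12]$, and unmarked tensor products are over
$\Lambda$. Put $C=C^R_*(R_k)\otimes_\Z\Lambda$, so that
$H_n(C)=H_n^R(R_k)\otimes_\Z\Lambda$. We give $C$ the differential
$d=\frac12\partial$, which has the same cycles and boundaries as $\partial$.

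Let $A=\Lambda[t]/(t^k-1)$, with the ring involution $a\mapsto\bar a$ given
by $\bar t=t^{-1}$. Then
$$A=A_+\oplus A_-,\qquad A_\pm=\{a\in A:\bar a=\pm a\}.$$
Both summands are free $\Lambda$-modules, $A_+$ is a subring, and signs
multiply under products. We write $[a_1|\ldots|a_n]$ for
$a_1\otimes\cdots\otimes a_n$, and we identify $C_n$ with $A^{\otimes n}$ by
the bijection of bases
$$(x_1,\ldots,x_n)\longmapsto
[t^{x_1-x_2}|\ldots|t^{x_{n-1}-x_n}|t^{x_n}].$$

\begin{lemma}\label{coord}
If $a_i\in A_{s_i}$ for signs $s_1,\ldots,s_n$, then
\begin{equation}\label{d}
d[a_1|\ldots|a_n]=\sum_{\substack{1\leq i<n\\ s_1\cdots s_i=-1}}
(-1)^{i+1}[a_1|\ldots|a_ia_{i+1}|\ldots|a_n].
\end{equation}
\end{lemma}

\begin{proof}
Put $x_{n+1}=0$ and $u_j=x_j-x_{j+1}$. Deleting $x_{i+1}$ replaces the pair
$u_i,u_{i+1}$ by $u_i+u_{i+1}$. Reflecting $x_1,\ldots,x_i$ in $x_{i+1}$
before the deletion changes the signs of $u_1,\ldots,u_i$. Therefore, on
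basis elements and so on all tensors, $\partial[a_1|\ldots|a_n]$ equals
$$\sum_{i=1}^{n-1}(-1)^{i+1}\big([a_1|\ldots|a_ia_{i+1}|\ldots|a_n]
-[\bar a_1|\ldots|\bar a_{i-1}|\bar a_ia_{i+1}|a_{i+2}|\ldots|a_n]\big).$$
Under our assumption, the second tensor is $s_1\cdots s_i$ times the first.
\end{proof}

Thus $d$ never multiplies across a position $i$ with $s_1\cdots s_i=+1$.
We shall cut each tensor at these positions. The resulting blocks lie in the
following two complexes.

\begin{definition}
Let $K$ and $E$ be the subcomplexes of $C$ with $K_0=E_0=0$ and
\begin{align*}
K_1=A_+,\qquad K_n&=A_-\otimes A_+^{\otimes(n-2)}\otimes A_- &&(n\geq2),\\
E_n&=A_-\otimes A_+^{\otimes(n-1)} &&(n\geq1).
\end{align*}
On both of them, the sum (\ref{d}) runs over all $i=1,\ldots,n-1$. We write
$T(K)=\Lambda\oplus K\oplus K^{\otimes2}\oplus\cdots$, with the usual
differential on tensor products.
\end{definition}

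\begin{proposition}\label{cut}\
\begin{enumerate}
\item[(i)] Concatenation of tensors is an isomorphism of chain complexes
$$T(K)\oplus\big(T(K)\otimes E\big)\longrightarrow C.$$
\item[(ii)] $E$ is contractible. Consequently,
$H_n(C)\cong\bigoplus_{r\geq0}H_n(K^{\otimes r})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) $C_n$ is the direct sum of the modules
$A_{s_1}\otimes\cdots\otimes A_{s_n}$, one for each word in the signs $\pm$.
Cut such a word after every position $i$ with $s_1\cdots s_i=+1$. This
writes it, in the only possible way, as a sequence of blocks $(+)$ and
$(-,+,\ldots,+,-)$, followed by at most one block $(-,+,\ldots,+)$. The runs
of pluses may be empty. So concatenation is bijective.

In (\ref{d}), the terms at the cuts are absent and all terms inside blocks
are present. If a block is preceded by $m$ letters, its $j$th term has the
sign $(-1)^m(-1)^{j+1}$. This is the differential of a tensor product.

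(ii) For $w\in E_n$ we have $d[w|1]=[dw|1]+(-1)^{n+1}w$. Hence
$w\mapsto(-1)^{n+1}[w|1]$ is a contraction of $E$, and $T(K)\otimes E$ is
contractible too.
\end{proof}

\begin{example}
Of the eight words of length three, $({-}{+}{-})$ belongs to $K$, the words
$(+)({-}{-})$ and $({-}{-})(+)$ belong to $K^{\otimes2}$, and $(+)(+)(+)$
belongs to $K^{\otimes3}$. The other four lie in the contractible summand.
\end{example}

\section{A proof of the Fenn--Rourke--Sanderson conjecture}\label{proof}

It remains to find the first three homology groups of $K$. Put
$$\delta=t-t^{-1}\in A_-,\qquad N=1+t+\cdots+t^{k-1}\in A_+,$$
and let $\epsilon\colon A\to\Lambda$ be the ring homomorphism with
$\epsilon(t)=1$. It vanishes on $A_-$. We have $aN=\epsilon(a)N$, so
$J=\Lambda N$ is an ideal and $N^2=kN$.

Since $k$ is odd, $t$ is a power of $t^2$. Hence multiplication by
$\delta=t^{-1}(t^2-1)$ on $A$ has the same kernel and image as multiplication
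by $t-1$, namely $J$ and $\ker\epsilon$. It also interchanges $A_+$ and
$A_-$. This gives two exact sequences of $A_+$-modules:
\begin{equation}\label{seq}
0\to J\to A_+\xrightarrow{\ \delta\ }A_-\to0,\qquad
0\to A_-\xrightarrow{\ \delta\ }A_+\xrightarrow{\ \epsilon\ }\Lambda\to0.
\end{equation}

\begin{lemma}\label{low}
$H_1(K)\cong\Lambda$, $H_2(K)=0$ and $H_3(K)\cong\Z_k$.
\end{lemma}

\begin{proof}
We have $d[a|b]=[ab]$ on $K_2$ and $d[a|b|c]=[ab|c]-[a|bc]$ on $K_3$. So
$H_2(K)$ and $H_1(K)$ are the kernel and the cokernel of the multiplication
map $A_-\otimes_{A_+}A_-\to A_+$. By the first sequence in (\ref{seq}),
every element of the source has the form $\delta\otimes a$, and its image is
$\delta a$. By the second sequence, the kernel is $0$ and the cokernel is
$\Lambda$, generated by $[1]$.

Let $A_+$ act on $E_n$ through the last factor. Then $d$ is $A_+$-linear,
$E_n$ is free for $n\geq2$, and $E$ is exact by Proposition \ref{cut}(ii).
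Thus $\cdots\to E_3\to E_2$ is a free resolution of $E_1=A_-$ (it is the bar
resolution). Tensoring it with $A_-$ over $A_+$ gives
$\cdots\to K_3\to K_2$. Therefore
\begin{equation}\label{tor}
H_n(K)\cong\Tor^{A_+}_{n-2}(A_-,A_-)\qquad\text{for } n\geq3.
\end{equation}
Now $A_-\cong A_+/J$. Tensoring $0\to J\to A_+\to A_+/J\to0$ with $A_+/J$
shows that $\Tor_1$ is the kernel of the zero map $J/J^2\to A_+/J$. Hence
\[
H_3(K)\cong J/J^2=\Lambda N/k\Lambda N\cong\Z_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The complex $K^{\otimes r}$ vanishes in degree $3$ unless $r=1,2$ or $3$.
Since $K$ is a complex of free modules over the principal ideal domain
$\Lambda$, Lemma \ref{low} and the K\"unneth formula give
$$H_3(K)\cong\Z_k,\qquad H_3(K^{\otimes2})=0,\qquad
H_3(K^{\otimes3})\cong\Lambda.$$
By Proposition \ref{cut},
$H_3^R(R_k)\otimes_\Z\Lambda\cong\Lambda\oplus\Z_k$. The group $H_3^R(R_k)$
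is finitely generated, and it has no $2$-torsion by Lemma \ref{two}.
Hence it is $\Z\oplus\Z_k$.
\end{proof}

\section{The torsion of $H_n^R(R_k)$ is a sum of copies of $\Z_k$}\label{rack}

It was also shown in \cite{N-P} that $H^R_n(R_p)$ contains $\Z_p$ for
$n\geq3$, and that $3$ annihilates the torsion of $H_n^R(R_3)$. In this
section we recover both facts by computing the whole group.

\begin{lemma}\label{all}
For $n\geq3$, the group $H_n(K)$ is $\Z_k$ if $n$ is odd and $0$ if $n$ is
even.
\end{lemma}

\begin{proof}
Splicing the sequences (\ref{seq}) gives a periodic free resolution
$$\cdots\xrightarrow{\ \delta^2\ }A_+\xrightarrow{\ N\ }A_+
\xrightarrow{\ \delta^2\ }A_+\xrightarrow{\ N\ }A_+
\xrightarrow{\ \delta\ }A_-\to0.$$
On $A_-\cong A_+/J$, the element $N$ acts as zero. The element $\delta^2$
acts injectively: if $a\in A_-$ and $\delta^2a=0$, then
$\delta a\in J\cap\ker\epsilon=0$, so $a=0$. Its cokernel is
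$A_+/(\delta^2A_++J)\cong\Lambda/\epsilon(J)\cong\Z_k$. Now apply
(\ref{tor}).
\end{proof}

Let $S$ be the complex consisting of $\Lambda$ in degree $1$. Let $M(n)$ be
the complex $\Lambda\xrightarrow{k}\Lambda$ in degrees $n+1$ and $n$, and put
$$W=M(3)\oplus M(5)\oplus M(7)\oplus\cdots.$$
Over a principal ideal domain, a complex of free modules is determined by
its homology up to chain homotopy equivalence, written $\simeq$. So Lemmas
\ref{low} and \ref{all} say that $K\simeq S\oplus W$, and the K\"unneth
formula gives
\begin{equation}\label{moore}
\begin{gathered}
S\otimes M(n)\simeq M(n)\otimes S\simeq M(n+1),\\
M(m)\otimes M(n)\simeq M(m+n)\oplus M(m+n+1).
\end{gathered}
\end{equation}
The \emph{rank series} of a complex $F$ is
$\sum_n(\operatorname{rank}F_n)q^n$. The equivalences (\ref{moore}) preserve
it. The rank series of $S$, $M(n)$ and $W$ are $q$, $(1+q)q^n$ and
$\omega=q^3/(1-q)$, respectively.

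\begin{theorem}
For $k$ odd, $H_n^R(R_k)\cong\Z\oplus\Z_k^{b_n}$, where
$$\sum_n b_nq^n=\frac{q^3}{(1-q^2)\big((1-q)^2-q^3\big)}
=q^3+2q^4+4q^5+7q^6+\cdots.$$
Moreover, $b_n\geq1$ for every $n\geq3$.
\end{theorem}

\begin{proof}
By Proposition \ref{cut}, $C\simeq T(S\oplus W)$. By (\ref{moore}), this is
equivalent to the direct sum of $T(S)$ and, for each $n$, some number $b_n$
of copies of $M(n)$. Together with Lemma \ref{two}, this gives
$H_n^R(R_k)\cong\Z\oplus\Z_k^{b_n}$. Comparing rank series, we get
$$\frac1{1-q-\omega}=\frac1{1-q}+(1+q)\sum_n b_nq^n,$$
which is the stated formula. The summand $M(3)\otimes S^{\otimes(n-3)}$
shows that $b_n\geq1$ for $n\geq3$.
\end{proof}

\section{$H_n^Q(R_k)$ is given by the delayed Fibonacci numbers}
\label{quandle}

The next formula was conjectured for prime $k$ in \cite{N-P} and proved in
that case in \cite{Cla,Nos1}; for all odd $k$ see \cite{Nos3}. Since $f_4=1$,
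it includes the theorem of \cite{N-P} that $H_4^Q(R_p)$ contains $\Z_p$.
Here, and only here, we quote a result on quandles: for every quandle $X$,
the group $H_n^Q(X)$ is isomorphic to a direct summand of $H_n^R(X)$
\cite{L-N}.

\begin{theorem}
For $k$ odd and $n\geq2$, we have $H_n^Q(R_k)\cong\Z_k^{f_n}$, where
$f_1=f_2=0$, $f_3=1$, and $f_n=f_{n-1}+f_{n-3}$ for $n\geq4$.
\end{theorem}

\begin{proof}
By the quoted result and Lemma \ref{two} there is no $2$-torsion, so we may
work with $C'=C_*^Q(R_k)\otimes_\Z\Lambda$. In our coordinates,
$x_i=x_{i+1}$ means that $a_i=1$. Hence $C'$ is obtained from $C$ by
replacing $A_+$ with the free $\Lambda$-module $A_+/\Lambda$ in every factor
but the last.

Let $K'$ and $E'$ be the images of $K$ and $E$ in $C'$. The contraction of
$E$ descends to $E'$, so $E'$ again gives a free resolution of $A_-$ over
$A_+$. We also have $K'_1=A_+$ and $K'_n=E'_n\otimes_{A_+}A_-$ for $n\geq2$.
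Thus the proofs of Lemmas \ref{low} and \ref{all} apply to $K'$. They show
that $K'\simeq S\oplus W$, with $H_1(K')$ generated by $[1]$. Let $L$ be the
quotient of $K'$ by the span of $[1]$. It is a complex of free modules with
the homology of $W$, so $L\simeq W$.

In positive degrees, Proposition \ref{cut}(i) reads
$C\cong T(K)\otimes(K\oplus E)$. Passing to the quotient, we obtain, again in
positive degrees,
$$C'\cong T(L)\otimes(K'\oplus E')\simeq T(W)\otimes(S\oplus W).$$
By (\ref{moore}), this is equivalent to the direct sum of $S$ and, for each
$n$, some number $f_n$ of copies of $M(n)$. Comparing rank series gives
$$\frac{q+\omega}{1-\omega}=q+(1+q)\sum_nf_nq^n.$$
So $\sum_n f_nq^n=\omega/(1-\omega)=q^3/(1-q-q^3)$, which is the stated
recurrence.
\end{proof}

\section{Further directions}

Lemma \ref{coord}, Proposition \ref{cut} and formula (\ref{tor}) hold, with
the same proofs, for any abelian group $G$ with $x*y=2y-x$ and
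$A=\Lambda[G]$. Away from the prime $2$, the rack homology of such a quandle
is therefore determined by the multiplication
$A_-\otimes_{A_+}A_-\to A_+$ and the groups $\Tor_*^{A_+}(A_-,A_-)$. The
method says nothing about the $2$-torsion for dihedral quandles of even
order, and an integral version of Proposition \ref{cut} would be of interest.

Formula (\ref{tor}) resembles Benson's description of the homology of
$\Omega(B\Gamma^\wedge_p)$, for a finite group $\Gamma$, by $\Tor$ over a
corner of the group algebra \cite{Ben}. Since $B\Gamma^\wedge_p$ also occurs
in the model of \cite{Nos3}, it is natural to ask whether that model has an
equally direct chain-level form for other connected quandles.

\end{document}
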